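\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Rigidity of the interval groups related to finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

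\begin{abstract}
We determine the quasi-Coxeter elements of irreducible finite Coxeter groups whose interval group is isomorphic to an Artin group, of any type. They are the images of Coxeter elements under automorphisms that preserve the reflections.

In the simply laced types we prove more. The interval group of a proper quasi-Coxeter element has no non-cyclic Artin group as a quotient, and it maps onto the interval group of no other quasi-Coxeter element of rank at least two. This solves the isomorphism problem for the interval groups of irreducible simply laced type. The proofs rest on a study of representations of small degree.
\end{abstract}

{\renewcommand\thefootnote{}
\footnotetext{2020 MSC: 20F55, 20F36, 20C15.}
\footnotetext{Keywords and phrases: Coxeter groups, quasi-Coxeter elements, Artin groups, interval groups, Burau representation, Hurwitz action.}}

\begin{small}
\tableofcontents
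\end{small}

\section{Introduction}

This article builds on the work of Baumeister, Holt, Neaime and Rees \cite{BNR,BHNR}, who found presentations for the interval groups $G([1,w])$, where $w$ is a quasi-Coxeter element of a finite Coxeter group $W$. The definitions are recalled in Section~\ref{SubDual}.

When $w$ is a Coxeter element, $G([1,w])$ is the Artin group of $W$ \cite{Bessis}. Theorem~B of \cite{BHNR} states that for proper $w$, in type $D_n$ with $n$ even and in the exceptional types, $G([1,w])$ is not isomorphic to the Artin group of $W$. The case of odd $n$ was settled in \cite{BHNR3}. Recently Baumeister, Paris and Rees \cite{BPR} showed that in type $D_n$ with $n\geq5$ the braid group on $n$ strands is not a quotient of $G([1,w])$, and they left the case $n=4$ open. In another direction, Cainelli, Paolini and Zaccaria \cite{CPZ} proved that most of the corresponding monoids are not cancellative.

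Each of the results on $G([1,w])$ above compares it with one prescribed Artin group. We compare it with all Artin groups of finite rank, spherical or not, and with the other interval groups.

\begin{thmA}
Let $W$ be an irreducible finite Coxeter group with Coxeter number $h$, and let $w\in W$ be a quasi-Coxeter element. Then $G([1,w])$ is isomorphic to an Artin group if and only if $w$ has an eigenvalue of order $h$.
\end{thmA}

By \cite[Theorem~1.3]{RRS}, the condition holds if and only if some automorphism of $W$ that preserves the set of reflections maps $w$ to a Coxeter element. In a Weyl group it says that $w$ is a Coxeter element. In each of the types $H_3$ and $H_4$ it also holds for one class of proper elements, and these two classes have to be excluded from \cite[Theorem~B]{BHNR}. For $H_3$ the exception is already recorded in \cite[Section~2.6]{BHNR}.

Our main result concerns quotients in the simply laced types. We write $V$ and $V'$ for the reflection representations of $W$ and $W'$.

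\begin{thmB}
Let $w$ be a proper quasi-Coxeter element of a Coxeter group $W$ of type $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$.
\begin{itemize}
\item[(a)] Let $w'$ be a quasi-Coxeter element of any finite Coxeter group $W'$ of rank at least $2$. If $G([1,w'])$ is a quotient of $G([1,w])$, then there is an isometry $V\to V'$ that carries $W$ to $W'$ and $w$ to $w'$.
\item[(b)] Every Artin group that is a quotient of $G([1,w])$ is cyclic.
\end{itemize}
\end{thmB}

Part (b) contains the theorem of \cite{BPR} and its missing case $n=4$. Part (a) yields the following classification.

\begin{corC}
Let $w\in W$ and $w'\in W'$ be quasi-Coxeter elements of irreducible simply laced finite Coxeter groups. Then $G([1,w])\cong G([1,w'])$ if and only if $W$ and $W'$ have the same type and $w$ and $w'$ lie in the same conjugacy class.
\end{corC}

The three statements are proved in Section~\ref{SecNonIsom}. We pull back a Burau representation of the quotient, and then apply Theorem~\ref{ThmRep}, which describes representations of $G([1,w])$ of degree at most the rank of $W$. The presentations of \cite{BNR,BHNR} are not used, and no new computer calculation is needed.

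Several ingredients adapt known ideas. The representation of Section~\ref{SubBurau} is the analogue of the generalised Burau representation of an Artin group (see \cite{BQ}). It is written in terms of Wall's form, which Brady and Watt \cite{BW} related to the absolute order. Its divisibility property is modelled on Burau's formula for the Alexander polynomial. Roots of central elements were used by Paris \cite{Paris} to distinguish spherical Artin groups. Representations of small degree were classified by Formanek \cite{Formanek} for braid groups. For mapping class groups they were studied by Franks and Handel \cite{FH} and Korkmaz \cite{Korkmaz}, by letting the centraliser of a generator act on its eigenspaces; compare also Bridson \cite{Bridson}. In our setting the role of the lantern relation is taken by an averaging identity over the Hurwitz orbit (Lemma~\ref{LemAverage}).

\section{Interval groups for quasi-Coxeter elements}

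\subsection{The dual approach}\label{SubDual}

Let $W$ be a finite Coxeter group of rank $n$, acting on the Euclidean space $V$, and let $T$ be its set of reflections. All roots are scaled so that $(\alpha,\alpha)=2$. We write $\ell(x)$ for the length of $x\in W$ over $T$, and $\Red(x)$ for the set of its reduced decompositions. We call $x$ a \emph{divisor} of $y$, written $x\preceq y$, if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. A \emph{Hurwitz move} replaces two consecutive entries $(s,t)$ of a decomposition by $(sts,s)$ or by $(t,tst)$. We put $g^h=h^{-1}gh$ and $N=|W|$.

An element $w$ is \emph{quasi-Coxeter} if it has a reduced decomposition of length $n$ that generates $W$. It is \emph{proper} if it is not conjugate to a product of all the simple reflections. The \emph{interval group} $G=G([1,w])$ has a generator $\bs x$ for each $x\preceq w$, and a relation $\bs x\bs y=\bs z$ whenever $xy=z\preceq w$ and $\ell(x)+\ell(y)=\ell(z)$. Reflection length extends to a homomorphism $\ell:G\to\Z$.

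We use the following facts from \cite{Carter} and \cite[Theorem~1.1, Corollary~6.11]{BGRW}; see also \cite[Sections~2.2--2.4]{BHNR}.
\begin{itemize}
\item[(F1)] The roots of a reduced decomposition of $x$ form a basis of $\Mov(x)=\mathrm{im}(x-1)$. A reflection divides $x$ if and only if its root lies in $\Mov(x)$.
\item[(F2)] If $x\preceq w$, then Hurwitz moves act transitively on $\Red(x)$. Every element of $\Red(x)$ generates the parabolic subgroup $P_x=\langle t\in T\mid t\preceq x\rangle$.
\item[(F3)] Types $A_n$ and $B_n$ have no proper quasi-Coxeter elements. In type $D_n$ the quasi-Coxeter elements are the signed permutations with exactly two cycles, both negative, and the proper ones are those in which both cycles have length at least $2$. In type $E_n$ the Carter diagram of each proper element contains the $4$-cycle $D_4(a_1)$. In types $D_n$ and $E_n$, quasi-Coxeter elements with the same characteristic polynomial are conjugate.
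\end{itemize}

The \emph{type} of a divisor $x$ of $w$ is that of $P_x$, and $x$ is \emph{irreducible} if $P_x$ is. Let $G_x=\langle\bs t\mid t\in T,\ t\preceq x\rangle\leq G$. By (F2), $G_x$ is generated by the lifts of the entries of any reduced decomposition of $x$. If $t\preceq x$, then $x=t(tx)=(tx)t^x$ shows that $\bs t^{\bs x}$ is the generator corresponding to $t^x$. Hence $\bs x^N$ is central in $G_x$. If $s\ne t$ and $st\preceq w$ has order $m$, then $\bs s$ and $\bs t$ satisfy the braid relation of length $m$.

For $\tau=(t_1,\dots,t_r)\in\Red(x)$, let $\Gamma(\tau)$ be the graph on $\{1,\dots,r\}$ in which $i$ and $j$ are adjacent if $t_i$ and $t_j$ do not commute. For a set $I$ of vertices let $t_I$ be the product of the $t_i$ with $i\in I$, in increasing order. Then $t_I\preceq t_J$ for $I\subseteq J$, and $t_I$ is irreducible if and only if $I$ is connected. Consequently, in the simply laced types and in types $H_3$ and $H_4$, the generators $\bs t$ of $G_x$ are conjugate in $G_x$ whenever $x$ is irreducible. In particular, if $W$ is irreducible of one of these types, then $\ell$ identifies $G^{\ab}$ with $\Z$.

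\subsection{The Burau representation}\label{SubBurau}

Here $W$ is any finite Coxeter group. Put $\Lambda=\R[q^{\pm1}]$, and
\[
S=(1-w)^{-1},\qquad K=S+qS^{\mathsf T}=(1-qw)S .
\]
If $(t_1,\dots,t_n)\in\Red(w)$ has roots $\alpha_1,\dots,\alpha_n$, then
\begin{equation}\label{EqWall}
(\alpha_i,S\alpha_j)=(\alpha_i,\alpha_j)\ \text{ if } i<j,\qquad (\alpha_i,S\alpha_i)=1,\qquad (\alpha_i,S\alpha_j)=0\ \text{ if } i>j.
\end{equation}
Indeed, let $v=S\alpha_j$ and $v_i=t_{i+1}\cdots t_nv$. Then $\alpha_j=v-wv=\sum_i(\alpha_i,v_i)\alpha_i$, so $(\alpha_i,v_i)=\delta_{ij}$. Therefore $v_i=v$ for $i\geq j$ and $v_i=v-\alpha_j$ for $i<j$, which gives \eqref{EqWall}.

For $t\in T$ with root $\alpha$, define $R_t(v)=v-(\alpha,Kv)\alpha$ on $V\otimes\Lambda$.

\begin{proposition}\label{PropBurau}
The assignment $\bs t\mapsto R_t$ defines a representation $\beta:G\to\GL_n(\Lambda)$ with the following properties.
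\begin{itemize}
\item[(a)] The eigenvalues of $\beta(\bs t)$ are $-q,1,\dots,1$. Hence $\det\beta(g)=(-q)^{\ell(g)}$.
\item[(b)] At $q=1$, $\beta$ is the natural map $G\to W$. If $W$ is irreducible, then $\beta$ is irreducible over the algebraic closure of $\R(q)$.
\item[(c)] For each $g\in G$, $\det(1-qw)$ divides $\det(1-\beta(g))$ in $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{EqWall} we have $(\alpha,K\alpha)=1+q$, so $R_t$ is invertible and has the stated eigenvalues. Let $s\neq t$ have roots $\alpha,\gamma$, suppose that $st\preceq w$, and put $e=(\alpha,\gamma)$. By \eqref{EqWall}, $(\alpha,K\gamma)=e$ and $(\gamma,K\alpha)=qe$. So $R_s\gamma=\gamma-e\alpha$, which is the root of $sts$, and
\[
(\gamma-e\alpha,KR_sv)=(\gamma-e\alpha,Kv)-(\alpha,Kv)\bigl(qe-e(1+q)\bigr)=(\gamma,Kv).
\]
Thus $R_sR_t=R_{sts}R_s$. By (F2), the product of the $R_t$ along a reduced decomposition of $x\preceq w$ depends only on $x$. Hence $\beta$ is well defined.

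At $q=1$ we have $K=1$. If $W$ is irreducible, it spans the full matrix algebra, and then so does $\beta(G)$ over $\R(q)$. This proves (b). Finally, the invertible matrices $M$ with $M-1\in M_n(\Lambda)K$ form a group that contains every $R_t$. Taking determinants gives (c).
\end{proof}

Call an invertible matrix \emph{quasi-scalar} if the ratio of any two of its eigenvalues is a root of unity. If $W$ is irreducible and a non-zero power of $g$ is central in $G$, then $\beta(g)$ is quasi-scalar, by Schur's lemma.

\begin{lemma}\label{LemPeriodic}
Let $g\in G$ have $L=\ell(g)>0$, and suppose that $\beta(g)$ is quasi-scalar. Then the eigenvalues of $\beta(g)$ have the form $\zeta_iq^{L/n}$, where the $\zeta_i$ are roots of unity, and $L\geq n$. If $L=n$, then the image of $g$ in $W$ has the same characteristic polynomial as $w$.
\end{lemma}

\begin{proof}
The form of the eigenvalues follows from Proposition~\ref{PropBurau}(a). So $\det(1-\beta(g))=\prod_i(1-\zeta_iq^{L/n})$ is a polynomial in $q$ of degree $L$ with constant term $1$. It is divisible by $\det(1-qw)$, which has degree $n$ and constant term $1$. Hence $L\geq n$. If $L=n$ the two polynomials coincide, so the $\zeta_i$ are the eigenvalues of $w$. They are also the eigenvalues of $\beta(g)$ at $q=1$.
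\end{proof}

\subsection{Pairs of reflections in the simply laced types}

From now until the end of Section~\ref{SecRep}, $W$ is irreducible and simply laced. A \emph{pair of} $x\preceq w$ is an ordered pair $(s,t)$ of distinct reflections with $st\preceq x$. It is \emph{commuting} or \emph{braiding} according as $st$ has order $2$ or $3$. Two pairs are \emph{conjugate in} $G_x$ if their lifts are simultaneously conjugate in $G_x$. Every divisor of length $3$ has type $A_3$, $A_1\times A_2$ or $A_1^3$, so it has a commuting pair.

Let $x$ have type $D_r$ with $r\geq4$. A \emph{frame} of $x$ is a set $\{\pm e_1,\dots,\pm e_r\}$, where the $e_i$ form an orthonormal basis of $\Mov(x)$ and the roots of $P_x$ are the vectors $\pm e_i\pm e_j$. We refer to the indices as \emph{letters}. A commuting pair is \emph{parallel} for the frame if its roots are $e_i+e_j$ and $e_i-e_j$, up to signs and order. There is one frame if $r\geq5$. If $r=4$ there are three frames, one in each non-zero class of the weight lattice modulo the root lattice, and each commuting pair is parallel for exactly one of them.

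Suppose that the letter $i$ lies in a cycle of $x$ of length at least $2$, and let $t$ exchange $e_i$ and $xe_i$. Then $tx$ is a divisor of $x$ that fixes $e_i$ and has two negative cycles on the other letters. We say that it arises by \emph{deleting} $i$. By deleting letters in type $D_n$, and by (F3) in type $E_n$, we see that
\begin{equation}\label{EqD4}
\text{a proper $w$ has a divisor $y$ of type $D_4$ that is proper in $P_y$.}
\end{equation}

\begin{lemma}\label{LemPairs}
Let $x$ be an irreducible divisor of $w$.
\begin{itemize}
\item[(a)] The braiding pairs of $x$ are conjugate in $G_x$.
\item[(b)] Let $x$ have type $D_r$ and fix a frame. The parallel pairs of $x$ are conjugate in $G_x$. If $r\geq5$, so are the non-parallel commuting pairs.
\item[(c)] If $x$ has type $A_r$ or $E_r$, then its commuting pairs are conjugate in $G_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $x$ has type $A_r$. Then $G_x$ is a quotient of the braid group on $r+1$ strands, and the $\bs t$ are images of half-twists along the chords of a polygon \cite{BKL}. A commuting pair corresponds to two disjoint chords, and a braiding pair to two chords with a common end. The braid group is transitive on the ordered pairs of arcs of either kind. This proves (a) and (c) in type $A_r$.

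In the other cases we attach a conjugacy class of pairs to each $\tau\in\Red(x)$, and check that Hurwitz moves preserve it. By (F2), the class is then independent of $\tau$. A move at positions $i,i+1$ does not change $t_I$ if $I$ contains both $i$ and $i+1$. If $t_i$ and $t_{i+1}$ commute, the move only permutes the elements $t_I$. So we need to check only the moves along edges of $\Gamma(\tau)$.

(a) Every edge of $\Gamma(\tau)$ gives a braiding pair. Two adjacent edges lie in a divisor of type $A_3$, so all edges give the same class. A move along an edge preserves the divisor of type $A_2$ given by that edge, and hence the class. Every braiding pair begins some $\tau$, so (a) follows.

(b) The product of a parallel pair changes the signs of two letters $i$ and $j$. If these lie in the same cycle of $x$, then multiplying $x$ by it leaves both cycles negative, so it does not divide $x$. Thus $i$ and $j$ lie in different cycles. If $i'\ne i$ is in the cycle of $i$, then deleting all letters except $i,i',j$ gives a divisor of type $D_3=A_3$. It has the parallel pairs on $\{i,j\}$ and on $\{i',j\}$ among its pairs. The same holds with the cycles exchanged, so all parallel pairs are conjugate.

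Now let $r\geq5$. View the entries of $\tau$ as the $r$ edges of a connected multigraph on the $r$ letters. This multigraph has a unique circuit. Removing an edge of the circuit leaves a spanning tree, which gives a divisor $t_I$ of type $A_{r-1}$ and so a class of commuting pairs. Two such sets $I$ share $r-2\geq3$ entries, so they give the same class. If $t_i$ and $t_{i+1}$ do not commute, then the circuit has an edge different from both. Removing it shows that the move at $i,i+1$ preserves the class. Finally, a non-parallel commuting pair begins some $\tau$, and it survives the removal of a suitable edge of the circuit.

(c) Let $x$ have type $E_r$. We first show that the commuting pairs of a divisor $y\preceq x$ of type $D_4$ are conjugate in $G_x$. Extend a reduced decomposition of $y$ to one of $x$. Its roots span the root lattice of $P_x$. The orthogonal projection of that lattice to $\Mov(y)$ is the whole weight lattice of $P_y$, because in the diagram $E_r$ two different leaves of $D_4$ have a further neighbour. Hence two of the added roots project to different non-zero classes modulo the root lattice of $P_y$.

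Let $s$ be the reflection in one of these two roots. Then $ys$ has type $D_5$, and its frame restricts to the frame of $y$ that lies in the class of the projection. By (b), applied to $ys$, the pairs that are parallel for the other two frames of $y$ are all conjugate. The second root gives the same conclusion for a different two frames. So all commuting pairs of $y$ are conjugate.

Every connected set of three vertices of $\Gamma(\tau)$ has type $A_3$ and gives a class of commuting pairs. Two such sets with a common edge lie in a divisor of type $A_4$ or $D_4$, so they give the same class. As $\Gamma(\tau)$ is connected, all of them do. Each edge lies in such a set, so Hurwitz moves preserve the class. Finally, a commuting pair begins some $\tau$. A shortest path between its two vertices gives a divisor of type $A_k$ with $k\geq3$, so the pair belongs to this class.
\end{proof}

\subsection{Homomorphisms from the centraliser of a generator}\label{SubCentraliser}

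Fix $t_0\in T$ and a homomorphism $\psi:C_G(\bs t_0)\to\Q$. For each conjugate $z=\bs t_0^{\,g}$, the formula $\psi_z(h^g)=\psi(h)$ defines a homomorphism $\psi_z:C_G(z)\to\Q$ that does not depend on the choice of $g$. For $t\in T$ with $t\preceq x\preceq w$ put
\[
\lambda(t,x)=\frac1N\,\psi_{\bs t}(\bs x^N).
\]
This number is unchanged when $\bs t$ and $\bs x$ are conjugated simultaneously in $G$. For irreducible $x$ it is therefore independent of $t$, and we write $\lambda(x)$.

Put $a=\lambda(t_0)$. The \emph{value} of a pair $(s,t)$ is $\lambda(s,st)-a$. Conjugate pairs have equal values. We write $c$ for the common value of the braiding pairs.

For $\tau=(t_1,\dots,t_r)$ write $\tau_k=t_1\cdots t_k$.

\begin{lemma}\label{LemAverage}
Let $y\preceq w$ have length $r$, and let $1\leq i\leq r$. Let $\Omega\neq\emptyset$ be the set of those $\tau\in\Red(y)$ for which $(\bs t_1,\bs\tau_i)$ lies in a given orbit of $G$ under simultaneous conjugation. Then the mean of $\lambda(t_1,\tau_k)$ over $\Omega$ is an affine function of $k$ for $i\leq k\leq r$. For $i=1$ this applies to $\Omega=\Red(y)$.
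\end{lemma}

\begin{proof}
For each conjugate $z$ of $\bs t_0$ choose $g_z$ with $z=\bs t_0^{\,g_z}$. For $h\in G$ define
\[
\theta(z,h)=\psi\bigl(g_z\,h\,g_{z^h}^{-1}\bigr).
\]
Then $\theta(z,hh')=\theta(z,h)+\theta(z^h,h')$, and $\theta(z,h)=\psi_z(h)$ if $h$ commutes with $z$. In particular
\[
\lambda(t,x)=\frac1N\sum_{j=0}^{N-1}\theta\bigl(\bs t^{\bs x^j},\bs x\bigr).
\]
For $k\geq i$, conjugating the first $k$ entries of $\tau$ by $\tau_k$ is a permutation of $\Omega$ that preserves $\tau_k$. Hence $\lambda(t_1,\tau_k)$ and $\theta(\bs t_1,\bs\tau_k)$ have the same mean over $\Omega$. It remains to show that the mean of
\[
d_k(\tau)=\theta(\bs t_1,\bs\tau_k)-\theta(\bs t_1,\bs\tau_{k-1})=\theta\bigl(\bs t_1^{\,\bs\tau_{k-1}},\bs t_k\bigr)
\]
is independent of $k$ for $i<k\leq r$.

Write $s=t_{i+1}$ and put
\[
\sigma(\tau)=(t_1^s,\dots,t_i^s,t_{i+2},\dots,t_r,s'),
\]
where $s'$ is chosen so that the product is $y$. This map is a composition of Hurwitz moves, and it conjugates $(\bs t_1,\bs\tau_i)$ by $\bs s$. So it permutes $\Omega$. For $i<k<r$, the $k$-th entry of $\sigma(\tau)$ is $t_{k+1}$, and the product in $G$ of the first $k-1$ entries is $\bs s^{-1}\bs\tau_k$. Therefore
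\[
d_k(\sigma(\tau))=\theta\bigl(\bs t_1^{\,\bs\tau_k},\bs t_{k+1}\bigr)=d_{k+1}(\tau),
\]
which completes the proof.
\end{proof}

\begin{proposition}\label{PropValues}
Let $x$ be an irreducible divisor of $w$ of length $k$.
\begin{itemize}
\item[(a)] If all commuting pairs of $x$ have value $c$, then $\lambda(x)=a+(k-1)c$.
\item[(b)] If $x$ has type $A_k$ and its commuting pairs have value $b$, then
\[
\lambda(x)=a+(k-1)b+\frac{3(k-1)}{k+1}(c-b).
\]
In particular $\lambda(x)=a+\frac32c+\frac12b$ for $k=3$.
\item[(c)] Let $x$ be proper of type $D_4$, and let $b_1,b_2,b_3$ be the values of the parallel pairs for its three frames. Then $\lambda(x)=a+3c$ and $b_1+b_2+b_3=3c$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{LemAverage} with $i=1$, the number $\lambda(x)-a$ is $k-1$ times the mean value of $(t_1,t_2)$ over $\Red(x)$. This gives (a).

A cycle of length $k+1$ has $(k+1)^{j-1}$ minimal factorisations into $j$ cycles of prescribed lengths \cite{Biane}. So for $k\geq2$ the pair $(t_1,t_2)$ is braiding in $3(k+1)^{k-2}$ of its $(k+1)^{k-1}$ reduced decompositions. This gives (b).

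(c) In each frame, $x$ consists of two negative cycles of length $2$. Deleting one letter gives four divisors of type $A_3$ for each frame, and the commuting pairs of those from the $j$-th frame have value $b_j$. These are all the twelve divisors $tx$ of length $3$.

Apply Lemma~\ref{LemAverage} with $i=2$ to the decompositions that begin with a conjugate of a parallel pair for the $j$-th frame. For these, $\lambda(t_1,\tau_2)=a+b_j$ and $\lambda(\tau_3)=a+\frac32c+\frac12b_j$. Hence
\[
\lambda(x)=2\bigl(a+\tfrac32c+\tfrac12b_j\bigr)-(a+b_j)=a+3c .
\]
Now apply the lemma with $i=1$. It shows that the mean of $\lambda(\tau_3)$ over $\Red(x)$ is $a+2c$. Each of the twelve divisors occurs $16$ times as $\tau_3$, so this mean also equals $a+\frac32c+\frac16(b_1+b_2+b_3)$.
\end{proof}

Combining (c) with \eqref{EqD4} and Lemma~\ref{LemPairs}, we obtain the relations that distinguish proper elements from Coxeter elements.

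\begin{cor}\label{CorValues}
Let $w$ be proper. In type $E_n$ every commuting pair has value $c$. In type $D_n$ with $n\geq5$, the value $b'$ of the parallel pairs and the value $b$ of the other commuting pairs satisfy $2b+b'=3c$.
\end{cor}

\section{Representations of small degree}\label{SecRep}

In this section $w$ is a proper quasi-Coxeter element of type $D_n$ or $E_n$, and $F$ is an algebraically closed field of characteristic zero. We prove the following.

\begin{theorem}\label{ThmRep}
Let $\rho:G\to\GL_d(F)$ be an irreducible representation such that $\rho(\bs t)$ is not quasi-scalar for $t\in T$. Then $d\geq n$. If $d=n$ and $\rho(\bs x)$ is not quasi-scalar for any divisor $x$ of length $n-1$, then $\rho(\bs t)-\mu$ has rank one for some $\mu\in F$.
\end{theorem}

Our strategy is to restrict $\rho$ along a chain of subgroups $G_x$, and to show that it splits further at every step. When $d\leq n$ this leaves very few possibilities for $\rho(\bs t)$.

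\subsection{A chain of divisors}

Choose a homomorphism $\nu:F^\times\to\Q$. For $g\in G$ let $X(g)$ be the operator that acts on the generalised $\mu$-eigenspace of $\rho(g)$ as the scalar $\nu(\mu)$. It is diagonalisable with rational eigenvalues, and it is a polynomial in $\rho(g)$. If $g$ and $h$ commute, then $X(gh)=X(g)+X(h)$. The group $F^\times$ modulo torsion is a vector space over $\Q$, and $[1,w]$ is finite. So we can choose $\nu$ such that, for $x\preceq w$, the operator $X(\bs x)$ is scalar only if $\rho(\bs x)$ is quasi-scalar.

For irreducible $x\neq1$ put $Y_x=X(\bs x)/\ell(x)$. Since $\bs x^N$ is central in $G_x$, the operator $Y_x$ commutes with $\rho(G_x)$. In particular $Y_w$ is scalar. If $E$ is a $G_x$-invariant subspace, then $g\mapsto\nu(\det\rho(g)|_E)=\tr(X(g)|_E)$ is a homomorphism on $G_x$, and hence a multiple of $\ell$. Therefore
\begin{equation}\label{EqTrace}
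\tr(Y_u|_E)=\tr(Y_x|_E)\qquad\text{for all irreducible } u\preceq x,\ u\ne1.
\end{equation}
Put $\gamma(x)=\tr(Y_x^2)$. Applying \eqref{EqTrace} to the eigenspaces of $Y_x$ gives $\tr(Y_uY_x)=\gamma(x)$. Hence
\begin{equation}\label{EqGamma}
\gamma(u)-\gamma(x)=\tr\bigl((Y_u-Y_x)^2\bigr)\geq0,
\end{equation}
with equality if and only if $Y_u=Y_x$.

\begin{lemma}\label{LemPropagate}
Let $t\preceq u\preceq x$, where $t\in T$, $u$ has type $A_2$ and $x$ is irreducible. Let $E$ be a $G_x$-invariant subspace. If $Y_t=Y_u$ on $E$, then $Y_t=Y_x$ on $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemPairs}(a), we have $Y_{t'}=Y_{u'}$ on $E$ whenever $t'\in T$, $t'\preceq u'\preceq x$ and $u'$ has type $A_2$. Choose $\tau\in\Red(x)$ containing $t$. As $\Gamma(\tau)$ is connected, all the $Y_{t_i}$ agree on $E$. So $Y_t$ commutes on $E$ with every $\rho(\bs t_i)$, and hence with $\rho(G_x)$. Now apply \eqref{EqTrace} to the joint eigenspaces of $Y_t$ and $Y_x$ in $E$.
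\end{proof}

\begin{lemma}\label{LemChain}
There is a chain $x_1\prec\dots\prec x_n=w$ of irreducible divisors, with $\ell(x_k)=k$, that has the following properties.
\begin{itemize}
\item[(a)] For $k\leq3$ we have $x_k=t_1\cdots t_k$, where $t_1$ and $t_3$ commute.
\item[(b)] $Y_{x_k}\neq Y_{x_{k+1}}$ for $1\leq k\leq n-2$.
\item[(c)] For every homomorphism $\psi$ as in Section~\ref{SubCentraliser}, if $\lambda(x_1),\lambda(x_2),\lambda(x_3)$ is an arithmetic progression, then so is $\lambda(x_1),\dots,\lambda(x_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For the construction and for (b), we use the homomorphism
\[
\psi(h)=\tr\bigl(X(\bs t_0)X(h)\bigr)=\sum_m m\,\nu\bigl(\det\rho(h)|_{\ker(X(\bs t_0)-m)}\bigr)
\]
on $C_G(\bs t_0)$. For this choice $\lambda(x)=\ell(x)\gamma(x)$ whenever $x$ is irreducible. Since $Y_t$ is not scalar, Lemma~\ref{LemPropagate} with $x=w$ shows that $Y_t\neq Y_u$ for $t\preceq u$ with $u$ of type $A_2$. By \eqref{EqGamma} this means that $a>(a+c)/2$, so $a>c$.

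In type $E_n$ take any chain of irreducible divisors. In type $D_n$ take $x_{n-1}$ of type $A_{n-1}$, given by a spanning tree as in the proof of Lemma~\ref{LemPairs}(b), and take any such chain below it. If $n=4$, choose $x_3$ so that the value of its commuting pairs is the least of $b_1,b_2,b_3$. In all cases $x_3$ has type $A_3$, so we may choose $x_1$ and $x_2$ to satisfy (a).

(b) In type $E_n$, Corollary~\ref{CorValues} and Proposition~\ref{PropValues}(a) give $\gamma(x_k)=c+(a-c)/k$, which is strictly decreasing. In type $D_n$, let $b$ be the value of the commuting pairs of $x_{n-1}$. For $k\leq n-2$, Proposition~\ref{PropValues}(b) gives
\[
\gamma(x_k)-\gamma(x_{k+1})=\frac{3(a-c)+(k-1)(a+3c-4b)}{k(k+1)(k+2)} .
\]
So it suffices to show that $a+3c-4b\geq0$. If $n=4$, then $b\leq c$ by Proposition~\ref{PropValues}(c), and this is clear. If $n\geq5$, obtain a proper divisor $y$ of type $D_4$ by deleting letters, and obtain $u\prec y$ by deleting one more letter. Using $b'=3c-2b$, we get
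\[
0\leq\gamma(u)-\gamma(y)=\tfrac13\bigl(a+\tfrac32c+\tfrac12b'\bigr)-\tfrac14(a+3c)=\tfrac1{12}(a+3c-4b).
\]

(c) Now let $\psi$ be arbitrary. By Proposition~\ref{PropValues}(b), the hypothesis says that the commuting pairs of $x_3$ have value $c$. If $n=4$, the conclusion is the equality $\lambda(w)=a+3c$ of Proposition~\ref{PropValues}(c). If $n\geq5$, then all commuting pairs have value $c$ by Corollary~\ref{CorValues}, and Proposition~\ref{PropValues}(a) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmRep}}

Assume that $d\leq n$, and that the additional hypothesis holds if $d=n$. We must show that $d=n$ and that $\rho(\bs t)-\mu$ has rank one for some $\mu$. Take the chain of Lemma~\ref{LemChain}, and write $Y_k=Y_{x_k}$. These operators commute. Let $\cP_k$ be the set of joint eigenspaces of $Y_k,\dots,Y_n$. Its members are $G_{x_k}$-invariant, and $\cP_k$ refines $\cP_{k+1}$.

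\medskip
\noindent\textit{Step 1. The decompositions $\cP_k$.}
If $\cP_k=\cP_{k+1}$, then $Y_k=Y_{k+1}$ by \eqref{EqTrace}. So $|\cP_k|>|\cP_{k+1}|$ for $k\leq n-2$, and
\[
d\geq|\cP_1|\geq|\cP_{n-1}|+n-2 .
\]
If $d=n$, then $Y_{n-1}$ is not scalar, so $|\cP_{n-1}|\geq2$. It follows that $d\in\{n-1,n\}$ and that $|\cP_k|=d+1-k$ for $1\leq k\leq d$. In particular $d\geq3$, the set $\cP_1$ consists of lines, and $\cP_2$ consists of one plane $E_2$ and $d-2$ lines.

Let $k\geq2$, and let $E\in\cP_k$ not contain $E_2$. Then $E$ is a sum of lines of $\cP_2$, so $Y_1=Y_2$ on $E$ by \eqref{EqTrace}. By Lemma~\ref{LemPropagate}, $Y_1$ is scalar on $E$. By \eqref{EqTrace}, applied to the members of $\cP_j$ inside $E$, each $Y_j$ with $j\leq k$ is the same scalar. Hence $E\in\cP_1$, and $E$ is a line.

We can therefore number the lines of $\cP_1$ as $L_1,\dots,L_d$ so that
\[
\cP_k=\{E_k,L_{k+1},\dots,L_d\},\qquad E_k=L_1\oplus\dots\oplus L_k .
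\]
Let $\mu_j$ be the eigenvalue of $\rho(\bs t_1)$ on $L_j$. Put $m_j=\nu(\mu_j)$ and $\bar m_k=(m_1+\dots+m_k)/k$. By \eqref{EqTrace}, $Y_k$ acts as $\bar m_k$ on $E_k$, and as $m_j$ on $L_j$ for $j>k$. The spaces $E_{k-1}$ and $L_k$ are separated by $Y_{k-1}$, so $m_k\neq\bar m_{k-1}$. Equivalently,
\begin{equation}\label{EqSplit}
m_k\neq\bar m_k\qquad(2\leq k\leq d).
\end{equation}
In particular $m_1\neq m_2$.

\medskip
\noindent\textit{Step 2. The first three eigenvalues.}
Suppose that $\mu_3\notin\{\mu_1,\mu_2\}$. The element $\bs t_3$ preserves $E_3$ and commutes with $\bs t_1$, so it preserves $L_3$. Then $L_3$ is $G_{x_3}$-invariant, and \eqref{EqTrace} gives $m_3=\bar m_3$. This contradicts \eqref{EqSplit}. After exchanging $L_1$ and $L_2$ if necessary, we may assume that $\mu_3=\mu_2$.

\medskip
\noindent\textit{Step 3. The other eigenvalues.}
Let $\mu$ be an eigenvalue of $\rho(\bs t_1)$, with eigenspace $U$. Take $t_0=t_1$ and $\psi(h)=\nu(\det\rho(h)|_U)$. Then $\lambda(x_k)=k\tr(Y_k|_U)$. If $p_k$ denotes the number of $j\leq k$ with $\mu_j=\mu$, then for $k\leq d$ we have
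\[
\lambda(x_k)=k\,p_d\,\nu(\mu)+\delta(k),\qquad \delta(k)=k\,p_k\bigl(\bar m_k-\nu(\mu)\bigr).
\]
By Lemma~\ref{LemChain}(c), if $\delta$ is affine on $\{1,2,3\}$, then it is affine on $\{1,\dots,d\}$.

If $\mu\notin\{\mu_1,\mu_2\}$, then $\delta$ vanishes at $1,2,3$, and hence everywhere. For an index $k$ with $\mu_k=\mu$ this contradicts \eqref{EqSplit}. So every $\mu_j$ equals $\mu_1$ or $\mu_2$.

Now take $\mu=\mu_1$. Then $\delta(k)=p_k(k-p_k)(m_2-m_1)$. This equals $(k-1)(m_2-m_1)$ for $k\leq3$, and hence for all $k\leq d$. So $p_k\in\{1,k-1\}$. Since $p_3=1$ and $p_{k+1}\leq p_k+1$, we get $p_k=1$ for all $k$. Thus $\mu_2=\dots=\mu_d$, and $\rho(\bs t_1)-\mu_2$ has rank one.

\medskip
\noindent\textit{Step 4. The degree.}
Keep $\mu=\mu_1$, so that $U=L_1$. We have $\lambda(x_k)=km_2+(m_1-m_2)$ for $k\leq3$. By Lemma~\ref{LemChain}(c) the same holds for $k=n$. On the other hand $Y_n$ is the scalar $\bar m_d$, so
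\[
\lambda(x_n)=n\,\bar m_d=nm_2+\frac nd\,(m_1-m_2).
\]
As $m_1\ne m_2$, we conclude that $d=n$. \qed

\section{Non-isomorphism results}\label{SecNonIsom}

We first reduce the study of Artin groups to the spherical ones. These are interval groups of Coxeter elements \cite{Bessis}, so Lemma~\ref{LemPeriodic} applies to them. We then treat the simply laced types, and finally types $F_4$, $H_3$ and $H_4$.

\subsection{Central elements of Artin groups}

The next lemma uses Tits' description of the abelianised pure Artin group \cite{Tits}, which is also the starting point of \cite[Section~3]{BHNR}.

\begin{lemma}\label{LemSpherical}
Let $\cA$ be an irreducible Artin group of finite rank. If some central element of $\cA$ has non-zero image in $\cA^{\ab}$, then $\cA$ is spherical.
\end{lemma}

\begin{proof}
Let $W'$ be the Coxeter group of $\cA$. Let $M$ be the free abelian group with a basis element $e_t$ for each reflection $t$ of $W'$, on which $W'$ acts by conjugation. Sending the standard generator above $s$ to $(e_s,s)$ defines a homomorphism $\cA\to M\rtimes W'$. Indeed, both sides of a braid relation map to the pair consisting of the sum of the $e_t$ over the dihedral subgroup and its longest element.

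Let $(p,x)$ be the image of the given central element. Its class in $\cA^{\ab}$ is the image of $p$ under the natural map $M\to\cA^{\ab}$, so $p\neq0$. The element $x$ is central in $W'$. Commutation with $(e_s,s)$ therefore gives $sp=p$ for each $s$. Hence some conjugacy class of reflections is finite. Its roots span an invariant subspace of the geometric representation that is not contained in the radical, so they span the whole space \cite[Chapter~V, 4.7]{Bourbaki}. Thus $W'$ acts faithfully on a finite set.
\end{proof}

\subsection{The cases $D_n$, $E_6$, $E_7$, $E_8$}

\begin{proof}[Proof of Theorem B]
(a) Let $f:G\to G'=G([1,w'])$ be an epimorphism. The group $W'$ is a quotient of $G$, so its abelianisation is cyclic and it is irreducible. Also $\ell\circ f=\pm\ell$. Let $d\geq2$ be the rank of $W'$, let $\beta'$ be the Burau representation of $G'$, and put $\rho=\beta'\circ f$. This representation is irreducible over the algebraic closure of $\R(q)$.

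The matrix $\rho(\bs w)$ is quasi-scalar, so Lemma~\ref{LemPeriodic} gives $d\leq n$. The same lemma shows that $\rho(\bs x)$ is not quasi-scalar when $0<\ell(x)<d$. By Theorem~\ref{ThmRep}, $d=n$ and $\rho(\bs t)-\mu$ has rank one for some $\mu$. As the only multiple root of the characteristic polynomial, $\mu$ lies in $\R(q)$. It is integral over $\Lambda$, so $\mu\in\Lambda$.

Setting $q=1$ turns $\rho$ into an epimorphism $\pi:G\to W'$. Put $\varepsilon=\mu(1)$. The orthogonal map $\pi(\bs t)$ is not scalar, since its conjugates generate $W'$, and $\pi(\bs t)-\varepsilon$ has rank at most one. So $\varepsilon=\pm1$, and $\varepsilon\pi(\bs t)$ is an orthogonal reflection of $V'$ for every $t\in T$.

Let $\tau=(t_1,\dots,t_n)\in\Red(w)$ have roots $\alpha_i$, and let $\alpha_i'$ be a root of $\varepsilon\pi(\bs t_i)$. The $\alpha'_i$ form a basis of $V'$, because $W'$ is irreducible. The braid and commutation relations between the $\bs t_i$ give $|(\alpha_i',\alpha_j')|=|(\alpha_i,\alpha_j)|$. For either basis, the product of the numbers $-(\alpha_i,\alpha_j)$ around a chordless cycle of $\Gamma(\tau)$ is $-1$. Otherwise, after changing signs, the cycle would have the singular Gram matrix of an affine diagram of type $A$. Chordless cycles span the cycle space of a graph modulo $2$. So the two Gram matrices coincide after changing the signs of some $\alpha_i'$. We may thus identify $V$ with $V'$ isometrically so that $\pi(\bs t_i)=\varepsilon t_i$.

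If $\varepsilon=1$, then $W'=W$ and $\pi(\bs w)=w$. Suppose that $\varepsilon=-1$. As $\det\pi(\bs t)=-1$, the rank $n$ is even, and again $\pi(\bs w)=w$. If $W^+$ denotes the rotation subgroup of $W$, then $W'=W^+\cup-(W\setminus W^+)$. For a reflection $r$ of $W'$, the involution $-r$ lies in $W$ and has length $n-1$. So $W$ has $n-1$ mutually orthogonal roots, which excludes $E_6$. In the remaining types of even rank we have $-1\in W^+$, so once more $W'=W$.

By the last assertion of Lemma~\ref{LemPeriodic}, applied to $f(\bs w)^{\pm1}$, the elements $w$ and $w'$ have the same characteristic polynomial. By (F3) they are conjugate in $W$.

(b) Let $f:G\to\cA$ be an epimorphism onto a non-trivial Artin group. Then $\cA^{\ab}$ is torsion-free, non-zero and cyclic. So $\cA$ is irreducible and $f$ induces an isomorphism of abelianisations. Lemma~\ref{LemSpherical}, applied to $f(\bs w^N)$, shows that $\cA$ is spherical. Hence $\cA\cong G([1,w'])$ for a Coxeter element $w'$. If the rank of $\cA$ were at least $2$, then $w$ would be a Coxeter element by (a). So $\cA\cong\Z$.
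\end{proof}

\begin{proof}[Proof of Corollary C]
Conjugate elements have isomorphic interval groups. Conversely, suppose that the two groups are isomorphic. If one of $w,w'$ is proper, then the groups are non-abelian and Theorem~B(a) applies. Otherwise both are spherical Artin groups, and these determine their Coxeter diagrams \cite{Paris}.
\end{proof}

\subsection{The cases $F_4$, $H_3$, $H_4$}

\begin{proposition}\label{PropF4}
If $w$ is a proper quasi-Coxeter element of type $F_4$, then $G$ is not isomorphic to an Artin group.
\end{proposition}

\begin{proof}
The element $w$ has Carter diagram $F_4(a_1)$. So $w^3=-1$, and $w$ has a reduced decomposition consisting of two long reflections whose product has order $3$ and two short ones whose product has order $3$. Counting long and short reflections therefore identifies $G^{\ab}$ with $\Z^2$. The element $\bs w^3$ is central and has class $(6,6)$. Suppose that $G$ is an Artin group $\cA$.

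Assume first that $\cA$ is reducible, so that $\cA=\cA_1\times\cA_2$ with $\cA_i^{\ab}\cong\Z$. Then $\beta$ is a tensor product of representations of the two factors. The eigenvalues $-q,1,1,1$ of $\beta(\bs t)$ are not those of a tensor product of two $2\times2$ matrices. So one factor, say $\cA_2$, acts by scalars. Its image in $W$ lies in $\langle w^3\rangle$, which is trivial in $W^{\ab}\cong(\Z/2)^2$. Hence $\cA_1$ maps onto $(\Z/2)^2$, a contradiction.

So $\cA$ is irreducible, and it is spherical by Lemma~\ref{LemSpherical}. Its type is $B_m$, $I_2(2m)$ or $F_4$. Its centre is generated by $\delta^k$, where $\delta$ is the product of the standard generators and $k\geq2$ is half the Coxeter number \cite{BS}. Write $\bs w^3=\delta^{kj}$. Then $\ell(\delta)=12/(kj)$, and Lemma~\ref{LemPeriodic} gives $|kj|\leq3$. This excludes $F_4$, where $k=6$. It also shows that the class of $\delta$ in $G^{\ab}$ is $\pm(3,3)$ or $\pm(2,2)$. But in types $B_m$ and $I_2(2m)$ some standard generator is conjugate to no other, so the class of $\delta$ is primitive. This is a contradiction.
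\end{proof}

\begin{proposition}\label{PropH}
Let $W$ have type $H_3$ or $H_4$. If $G$ is isomorphic to an Artin group, then $w$ has an eigenvalue of order $h$.
\end{proposition}

\begin{proof}
Let $G\cong\cA$. Since $G^{\ab}\cong\Z$, Lemma~\ref{LemSpherical} shows that $\cA\cong G([1,w'])$ for a Coxeter element $w'$ of an irreducible finite Coxeter group with a single class of reflections. The isomorphism preserves $\ell$ up to sign.

Write $\bar o(x)$ for the least $k\geq1$ with $x^k=\pm1$. Then $\bs w^{\bar o(w)}$ is central, and likewise for $w'$. Apply Lemma~\ref{LemPeriodic} to the image of $\bs w$ and to the preimage of $\bs w'$. It shows that the two ranks are equal, and then that $\bar o(w)$ and $\bar o(w')$ divide each other. The possible types of $w'$ are therefore as follows.
\[
\begin{array}{|c|cc|ccc|}
\hline
\text{Type of }W & \multicolumn{2}{c|}{H_3} & \multicolumn{3}{c|}{H_4}\\ \hline
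\text{Type of }w' & A_3 & H_3 & A_4 & D_4 & H_4\\ \hline
\bar o(w)=\bar o(w') & 4 & 5 & 5 & 3 & 15\\ \hline
\end{array}
\]
If $W$ has type $H_3$, then $-w$ is a rotation of the icosahedron, of order $\bar o(w)$. This order cannot be $4$, so it is $5$, and $w$ has an eigenvalue of order $10$.

Let $W$ have type $H_4$, and let $\varphi$ be the golden ratio. By \eqref{EqWall}, $\det(1-w)$ is the Gram determinant of the roots of a reduced decomposition of $w$. These roots span the same $\Z[\varphi]$-lattice as the simple roots, whose Gram determinant is $\varphi^{-4}$. So $\det(1-w)$ is a unit of $\Z[\varphi]$.

We use the quaternionic model \cite[Section~2.13]{Humphreys}. The roots form the binary icosahedral group $I$, which contains $u=\frac12(1,1,1,1)$ and all even permutations of $\frac12(\varphi,-1,-\varphi^{-1},0)$, in suitable coordinates with the real part first. The rotations in $W$ are the maps $x:v\mapsto lvr$ with $l,r\in I$. If $l$ and $r$ have real parts $\cos\theta$ and $\cos\theta'$, then $x$ has eigenvalues $e^{i(\pm\theta\pm\theta')}$. Moreover $\bar o(x)$ is the least common multiple of the orders of $l$ and $r$ in $I/\{\pm1\}\cong\mathrm{Alt}(5)$.

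\medskip
\noindent\textit{Case $A_4$.}
The braid $\sigma_1^2\sigma_2\sigma_3\sigma_4$ has a central fourth power. So $G$ has an element $g$ with $\ell(g)=5$ and a central power. The eigenvalues of $\beta(g)$ are constant multiples of $q^{5/4}$, so $\det(1-\beta(g))=1-q^5$. By Proposition~\ref{PropBurau}(c) we get $\det(1-qw)=1+q+q^2+q^3+q^4$. Then $\det(1-w)=5$, which is not a unit.

\medskip
\noindent\textit{Case $D_4$.}
As $w^3=\pm1$ and $\det(1-w)$ is a unit, all eigenvalues of $w$ have order $6$. This forces one of $l,r$ to be $\pm1$. After conjugating in $W$, we may assume that $w(v)=uv$.

The Artin group of type $D_4$ maps onto $\Sym(3)$. We show that $G$ does not. Under such a map the generators $\bs t$ would go to transpositions, and $\bs s$ and $\bs t$ would have the same image whenever $st\preceq w$ has order $5$. Write $s_v$ for the reflection with root $v$. The fixed line of $s_1w$ is spanned by $(1-u)^{-1}=u$. So by (F1), $s_1s_\alpha\preceq w$ for every root $\alpha$ orthogonal to $u$. The even permutations of $\frac12(\varphi,-1,-\varphi^{-1},0)$ are such roots. Six of them have real part $\frac12\varphi$ or $-\frac12\varphi^{-1}$, and for these $s_1s_\alpha$ has order $5$.

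Right multiplications lie in $W$ and commute with $w$. Hence $\bs s_v$ and $\bs s_{\alpha v}$ have the same image for all $v\in I$ and each of these six roots $\alpha$. The six roots give six distinct elements of order $5$ in $\mathrm{Alt}(5)$, so they generate it. Thus all the generators have the same image, a contradiction.

\medskip
\noindent\textit{Case $H_4$.}
As $\bar o(w)=15$, the images of $l$ and $r$ in $\mathrm{Alt}(5)$ have orders $3$ and $5$, in some order. So each eigenvalue of $w$ has order $15$ or $30$. Suppose that $w$ has an eigenvalue $\zeta$ of order $15$.

The number $20$ is regular for $H_4$, so the full twist of $\cA$, which has length $120$, has a $20$-th root \cite[Theorem~12.4]{Bessis2}. Hence $G$ has an element $g$ with $\ell(g)=6$ and a central power. By Lemma~\ref{LemPeriodic}, the characteristic polynomial of $\beta(g)$ is $Z^4+\kappa q^3Z^2+q^6$ for some $\kappa\in\R$. By Proposition~\ref{PropBurau}(c), $\zeta^{3}$ and $\zeta^{-3}$ are the roots of $Z^2+\kappa Z+1$.

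So the image $x$ of $g$ in $W$ is a rotation of trace zero whose square has order $5$. Write $x(v)=l'vr'$. As the trace is zero, one of $l',r'$ has real part zero, say $l'^2=-1$. Then $x^{10}=1$ gives $r'^{10}=-1$. Since $I$ has no element of order $20$, we get $r'^2=-1$ and $x^2=1$, a contradiction. Hence the eigenvalues of $w$ have order $30=h$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $w$ has an eigenvalue of order $h$, then an automorphism of $W$ that preserves $T$ maps $w$ to a Coxeter element \cite[Theorem~1.3]{RRS}. So $G$ is isomorphic to the Artin group of $W$ \cite{Bessis}.

Conversely, suppose that $G$ is isomorphic to an Artin group. In types $A_n$ and $B_n$ the element $w$ is a Coxeter element by (F3), and in type $I_2(m)$ it is a rotation of order $m=h$. In types $D_n$, $E_n$ and $F_4$ it is a Coxeter element by Theorem~B(b) and Proposition~\ref{PropF4}. Types $H_3$ and $H_4$ are covered by Proposition~\ref{PropH}.
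\end{proof}

\section{Open questions}

Our results concern isomorphisms and quotients. They do not settle the questions of \cite[Section~4]{BHNR} on the word problem, torsion and asphericity, and they suggest some further ones.

\begin{itemize}
\item[(a)] Does Theorem~B extend to the elements of types $H_3$ and $H_4$ that have no eigenvalue of order $h$, with isometries replaced by isomorphisms that preserve the reflections?
\item[(b)] Can the interval group of a proper quasi-Coxeter element of simply laced type be commensurable with an Artin group?
\item[(c)] What is the kernel of the Burau representation of such a group? In particular, is it trivial in type $D_4$?
\end{itemize}

\end{document}
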